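# A short proof that token sliding is polynomial on block graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis and Prabhakaran proved that reachability of independent sets under token sliding can be decided in $O(m^4)$ time on block graphs with $m$ edges. We give a short, self-contained proof. Our algorithm grows regions around the tokens. Its only test compares the number of tokens in a region with the size of a greedy matching in a breadth-first search tree. It runs in $O(n^3)$ time on $n$ vertices, and the same proof produces a sequence of $O(n^3)$ slides whenever any sequence exists.

## 1. Introduction

Regard an independent set as a placement of tokens. A *slide* moves one token along an edge to an empty vertex, keeping the set independent. Write $I\sim J$, and call $I$ and $J$ *equivalent*, if a sequence of slides turns $I$ into $J$. A *block graph* is a graph in which every maximal 2-connected subgraph is a clique.

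**Previous work.** Deciding whether $I\sim J$ is PSPACE-complete in general [4], even on split graphs [1]. For trees, Demaine et al. [2] gave a linear-time algorithm and sequences of length $O(n^2)$.

Francis and Prabhakaran [3] settled block graphs. They characterized reachability by means of "rigid" vertices (their Theorem 2) and obtained an $O(m^4)$ algorithm (their Corollary 4). Their algorithm does not produce a sequence, and they left open whether one of polynomial length always exists.

According to [6], Zucker and Ben-Abu [7] give a linear-time decision algorithm for Ptolemaic graphs, which include block graphs. We have not been able to consult [7]. We therefore cannot compare proofs with it, and we claim no record for the running time.

**Result.** Call a vertex $w$ *rigid* for $I$ if every $X\sim I$ contains at least two neighbours of $w$. Let $W(I)$ be the set of rigid vertices.

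> **Theorem.** Let $I$ and $J$ be independent sets of a block graph $G$ with $n$ vertices.
>
> **(a)** $I\sim J$ if and only if $W(I)=W(J)$ and $|I\cap H|=|J\cap H|$ for every component $H$ of $G-W(I)$.
>
> **(b)** One can compute $W(I)$, and decide whether $I\sim J$, in $O(n^3)$ time.
>
> **(c)** If $I\sim J$, a sequence of at most $10nd^2$ slides from $I$ to $J$ can be found in $O(n^3)$ time, where $d$ is the largest diameter of a component of $G$.

Since a connected graph has $n\le m+1$, parts (a) and (b) contain the main results of [3]. Part (c) answers the question left open there. Rigidity is defined in [3] by a recursion. The appendix, which the proof of the theorem does not use, checks that the two definitions agree.

**What is new.** The main contribution is the proof. The argument in [3] has twenty lemmas. It assigns a capacity to every configuration of every branch, maximizes over reachable configurations to obtain "potentials", computes these by a fixed-point iteration, and tracks them under vertex deletion. We instead work only inside connected subgraphs in which every vertex is already known to be reachable by a token. In such a subgraph only the *number* of tokens matters. The proof consists of six short lemmas and uses no earlier result on reconfiguration.

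**Borrowed ideas.** Our "gates" are the predicate $ua$ of [3], and counting them corresponds to evaluating their capacity on the empty configuration. Moving tokens to canonical positions, and discarding possible obstructions one at a time, go back to [2]. Hoang [5] recently combined these two ideas with a token-count test for $k$-path vertex covers of trees.

**Notation.** We identify a vertex set with the subgraph it induces, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. The set $N(U)$ consists of the vertices outside $U$ that have a neighbour in $U$. A vertex can be *visited* from $X$ if it lies in some $Y\sim X$. In a rooted tree, *below* means strictly below, while the *subtree at* $x$ includes $x$. Fix a linear order on $V(G)$.

## 2. Breadth-first search trees

We use just one property of $G$: any two vertices on a common cycle are adjacent. In particular:

**(T0)** If $H$ is connected and $w\notin H$, then the neighbours of $w$ in $H$ form a clique.

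Let $H$ be a connected induced subgraph of $G$, and take a shortest-path (breadth-first search) tree of $H$ with root $r$.

**(T1)** Every edge of $H$ joins a parent to a child, or joins two siblings.

Indeed, a non-tree edge $xy$ closes a cycle through the lowest common ancestor $z$ of $x$ and $y$. So each of $x,y$ is equal or adjacent to $z$, and hence is $z$ or a child of $z$.

**(T2)** The vertices below $x\ne r$ are exactly those that $x$ separates from $r$.

By (T1), every edge leaving the set of vertices below $x$ ends at $x$. All other vertices of $H-x$ are joined to $r$ by tree paths avoiding $x$. This proves (T2).

Thus the children of $x\neq r$ are those of its neighbours that it separates from $r$. The tree is therefore unique, and we call it $T(H,r)$.

**(T3)** If $F\subseteq H$ is connected and contains $r$, then $T(F,r)$ is the restriction of $T(H,r)$ to $F$.

This holds because, by (T2), $F$ contains all ancestors of each of its vertices.

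**(T4)** If $rr'$ is an edge of $H$ and $x\notin\{r,r'\}$, then the subtree at $x$ is the same in $T(H,r)$ and $T(H,r')$. In particular, it contains neither $r$ nor $r'$.

Indeed, $r$ and $r'$ lie in the same component of $H-x$, so $x$ has the same children in both trees. These children differ from both roots, so the argument repeats.

## 3. Standard sets

Throughout this section $H$ is a connected induced subgraph of $G$, and all slides take place in $H$.

Working upwards from the leaves of $T(H,r)$, call a non-root vertex $x$ a **gate** if it has a child that is not a gate. The first such child in the fixed order is its **slot** $s(x)$. Whether a non-root vertex is a gate, and which vertex is its slot, depend only on its subtree. Let
$$c(H,r)=\text{the number of gates of }T(H,r).$$
(The edges $x\,s(x)$ form the usual greedy matching of the forest $T(H,r)-r$.)

A set $A$ of gates is **closed** if it contains every gate below any of its members. An **$r$-standard set** of $H$ is a set $r+s(A)$ with $A$ closed. For example, on a path $v_0v_1\dots v_4$ rooted at $v_0$, the gates are $v_1,v_3$ and the standard sets are $\{v_0\}$, $\{v_0,v_4\}$ and $\{v_0,v_2,v_4\}$.

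Standard sets are independent by (T1): distinct slots have distinct parents, and the parent of a slot is a gate, so it is neither a slot nor the root.

**Lemma 1 (parking).** *Let $A$ be closed and let $x\notin A$ be a gate. No vertex of the tree path from $r$ to $s(x)$ is equal or adjacent to a vertex of $s(A)$. Hence $r+s(A)\sim s(A+x)$.*

*Proof.* Let $a\in A$. By (T1), $s(a)$ and all its neighbours lie in the subtree at $a$. If the path met this subtree, then $a$ would lie on the path. Since $s(x)$ is not a gate, $a$ would be $x$ or an ancestor of $x$. Then $x\in A$, a contradiction. ∎

**Lemma 2 (uniqueness).** *Any two $r$-standard sets of the same size are equivalent.*

*Proof.* Let $A\ne A'$ be closed sets of the same size. Choose a deepest $x\in A'\setminus A$ and a shallowest $y\in A\setminus A'$. Then $A+x$ is closed. No member of $A+x$ lies above $y$: it cannot be in $A'$, as $y\notin A'$, and it cannot be in $A\setminus A'$, by the choice of $y$. So $A''=A+x-y$ is closed too. By Lemma 1,
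$$r+s(A)\sim s(A+x)=s(A''+y)\sim r+s(A'').$$
Repeat this exchange until $A'$ is reached. ∎

**Lemma 3 (capacity).** *Suppose that every vertex of $H-r$ can be visited from $X$. If $X$ contains no neighbour of $r$, then $|X-r|\le c(H,r)$.*

*Proof.* Let $\gamma(x)$ be $1$ if $x$ is a gate and $0$ otherwise. Let $g(x)$ be the number of gates in the subtree at $x$, and $t_Y(x)$ the number of tokens of $Y$ below $x$. We show by induction from the leaves that
$$t_Y(x)\le g(x)\qquad\text{for all } x\ne r \text{ and all } Y\sim X. \tag{1}$$
The sums below run over the children $z$ of $x$.

*No child of $x$ is occupied.* Then
$$t_Y(x)=\sum_z t_Y(z)\le\sum_z g(z)=g(x)-\gamma(x). \tag{2}$$

*Exactly one child $y$ is occupied.* No child of $y$ is occupied, so (2) applies to $y$. At least one of $x,y$ is a gate. Therefore
$$t_Y(x)=1+\sum_z t_Y(z)\le 1+g(x)-\gamma(x)-\gamma(y)\le g(x).$$

*At least two children are occupied.* Follow a sequence of slides from $Y$ to a set containing $x$. The number of occupied children changes by at most one per slide and ends at zero. Stop at the first set $Y'$ where it equals one. So far $x$ has stayed empty, so $t_Y(x)=t_{Y'}(x)$ by (T2). The previous case applies to $Y'$.

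This proves (1). Now the calculation (2), with $x=r$ and $Y=X$, proves the lemma. ∎

**Lemma 4 (changing the root).** *Let $X$ be $r$-standard, and suppose that every vertex of $H$ can be visited from $X$. Then for every $v\in H$, the set $X$ is equivalent to a $v$-standard set.*

*Proof.* It suffices to move the root along one edge $rr'$. Write $X=r+s(A)$. By (T4), the trees $T(H,r)$ and $T(H,r')$ have the same set $\Gamma$ of gates outside $\{r,r'\}$, with the same slots and the same closed subsets. Also $A\subseteq\Gamma+r'$.

*Case 1: $A\subseteq\Gamma$.* The set $r'+s(A)$ is $r'$-standard and is one slide away from $X$.

*Case 2: $r'\in A$ and $\Gamma\not\subseteq A$.* Replace $r'$ in $A$ by a deepest gate of $\Gamma\setminus A$. This gives a closed subset of $\Gamma$, so one exchange from Lemma 2 leads to Case 1.

*Case 3: $A=\Gamma+r'$.* Some $Y\sim X$ contains $r'$. Lemma 3, applied to $Y$ with root $r'$, gives
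$$c(H,r')\ge|X|-1=|\Gamma|+1.$$
So $r$ is a gate of $T(H,r')$. Let $a$ be its slot there, and let $b$ be the slot of $r'$ in $T(H,r)$. Then $X=s(\Gamma)+r+b$, and $X'=s(\Gamma)+a+r'$ is $r'$-standard.

As $r$ and $b$ are not adjacent, $a\,r\,r'\,b$ is a path on four distinct vertices. Its ends are not adjacent, since otherwise $r$ and $b$ would lie on a common cycle. So we can slide $r$ to $a$ and then $b$ to $r'$, reaching $X'$. ∎

## 4. The algorithm

We grow a set $U\supseteq I$. The components of $G[U]$ are called **regions**. A region $H$ **blocks** a vertex $w\in N(H)$ if
$$|I\cap H|>c(H+w,w).$$

> **Algorithm.** Start with $U=I$. While some $w\in N(U)$ is blocked by at most one region, add $w$ to $U$.

There are no edges between regions, so slides inside different regions do not interfere.

**Lemma 5.** *At every stage, for every region $H$ and every $v\in H$, the set $I\cap H$ is equivalent in $H$ to a $v$-standard set of $H$. In particular, every vertex of $H$ can be visited from $I\cap H$ within $H$.*

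*Proof.* Initially every region is a single occupied vertex, and the claim is trivial.

Suppose that $w$ is added. Let $H_1,\dots,H_q$ be the regions adjacent to $w$, numbered so that none of $H_2,\dots,H_q$ blocks $w$. The only new region is $H=(H_1\cup\dots\cup H_q)+w$. By (T3), $T(H,w)$ is the union of the trees $T(H_i+w,w)$, so it has $c(H_i+w,w)$ gates in $H_i$.

Choose a neighbour $v_i\in H_i$ of $w$. By induction, move the tokens of $H_i$ to a $v_i$-standard set $v_i+s(A_i)$ of $H_i$. For $x\in H_i-v_i$, the subtree at $x$ in $T(H,w)$ lies in $H_i$. By (T4) and (T3), it is also the subtree at $x$ in $T(H,v_i)$ and in $T(H_i,v_i)$. Hence $A_i$ is a closed set of gates of $T(H,w)$, with the same slots.

Let $i\ge2$. Since $H_i$ does not block $w$,
$$|A_i|=|I\cap H_i|-1<c(H_i+w,w).$$
So $T(H,w)$ has a gate in $H_i\setminus A_i$. Let $x_i$ be a deepest one, so that $A_i+x_i$ is closed. By Lemma 1, the tree path from $w$ to $s(x_i)$ avoids $s(A_i)$ and its neighbours. Apart from $w$, this path lies in $H_i$, and by (T0) its second vertex is equal or adjacent to $v_i$. The token on $v_i$ can therefore walk to $s(x_i)$ inside $H_i$. Afterwards $H_i$ holds $s(A_i+x_i)$, which contains no neighbour of $w$.

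Having done this for all $i\ge2$, slide $v_1$ to $w$. A union of closed sets is closed, so the result is a $w$-standard set of $H$. We have visited $w$, and by induction every other vertex of $H$ can be visited. Lemma 4 finishes the proof. ∎

**Lemma 6.** *When the algorithm stops, $W(I)=N(U)$.*

*Proof.* Call $X$ *good* if $X\subseteq U$ and, for every region $H$, the set $X\cap H$ is equivalent to $I\cap H$ in $H$. The set $I$ is good.

Let $X$ be good and let $w\in N(U)$. Suppose that $H$ blocks $w$. By Lemma 5, every vertex of $H$ can be visited from $X\cap H$, and $|X\cap H|>c(H+w,w)$. Lemma 3, applied in $H+w$ with root $w$, shows that $X\cap H$ contains a neighbour of $w$. At least two regions block $w$, so $X$ contains at least two neighbours of $w$.

Thus no token of a good set can slide out of $U$, and every slide from a good set gives a good set. It follows that every $X\sim I$ is good and that every vertex of $N(U)$ is rigid.

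No other vertex is rigid. Those in $U$ can be visited, and the rest have no neighbour in $I$. ∎

### Proof of the theorem

**(a)** The set $W(I)$ depends only on the equivalence class of $I$. Its vertices are never occupied, so no token can move between components of $G-W(I)$. The conditions are therefore necessary.

Conversely, suppose they hold. By Lemma 6, the final regions for $I$ are exactly the components of $G-W(I)$ that meet $I$, and likewise for $J$. So $I$ and $J$ have the same final regions. In each such region $H$ choose a vertex $v$. By Lemma 5, $I\cap H$ and $J\cap H$ are equivalent in $H$ to $v$-standard sets. These have the same size, so they are equivalent by Lemma 2. Treating the regions one at a time gives $I\sim J$.

**(b)** For every vertex $w$, precompute the breadth-first search tree of its component of $G$, rooted at $w$. This takes $O(n^3)$ time.

The algorithm adds at most $n$ vertices. In each round, find the regions and their token counts in $O(n^2)$ time. For each $w\in N(U)$, restrict the tree of $w$ to $w$ and the regions adjacent to it. By (T3), one bottom-up pass then gives all the numbers $c(H+w,w)$ in $O(n)$ time. So the algorithm takes $O(n^3)$ time. Run it on $I$ and on $J$, and apply Lemma 6 and part (a).

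**(c)** We count the slides in the proofs above. By (T3), every tree used has depth at most $d$. Parking a token therefore costs at most $d$ slides, and an exchange in Lemma 2 costs at most $2d$. Lemma 4 moves the root along at most $d$ edges and costs at most $d(2d+1)$.

During a run, keep the tokens of each region in a standard set for some root. At most $n$ regions ever appear, one for each vertex of the final set $U$. Each has its root changed once, either when it is absorbed in Lemma 5 or at the end in part (a). When it is absorbed, one token makes at most $d$ further slides. The final applications of Lemma 2 use at most $n$ exchanges.

Adding the two runs and these exchanges gives at most
$$2n\bigl(d(2d+1)+d\bigr)+2nd\le 10nd^2$$
slides. There are $O(nd)$ parkings, exchanges and one-edge root moves, and each is found in $O(n)$ time from the precomputed trees. ∎

## Appendix: the two definitions of rigidity agree

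This appendix only translates between our terminology and that of [3]. As there, assume that $G$ is connected.

Root $G$ at $u$, and let $\gamma$ indicate the gates of $T(G,u)$. The children of a vertex $x$ split into cliques, one for each block hanging from $x$. Call these the *groups* at $x$. For an independent set $X$, define from the leaves upwards
$$\sigma_X(Q)=\sum_{y\in Q}\kappa_X(y)-|X\cap Q|,\qquad
\kappa_X(x)=\begin{cases}0&\text{if }\sigma_X(Q)<0\text{ for some group }Q\text{ at }x,\\ \gamma(x)+\sum_{Q\text{ at }x}\sigma_X(Q)&\text{otherwise.}\end{cases}$$
Then $\kappa_X\ge0$ and $\sigma_X\ge-1$. Moreover:

$(*)$ If $\sigma_X(Q)<0$, then $Q$ has a token on a non-gate.

Indeed, $Q$ has an occupied vertex $y$ with $\kappa_X(y)=0$. No child of $y$ is occupied, so $\kappa_X(y)\ge\gamma(y)$.

For a block $B=Q+x$ and a cut vertex $y\in Q$, Definitions 2 and 3 of [3] read as follows:

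- $ua(y,B)=\gamma(y)$, and $ua(B,x)$ says that $Q$ contains a non-gate;
- $cap(X[y,B])=\kappa_X(y)$, and $cap(X[B,x])=\sigma_X(Q)+ua(B,x)$.

Here we use that non-cut vertices have $\gamma=\kappa_X=0$, and that by $(*)$ their condition "$cap=0$ and $ua$ is true" means $\sigma_X(Q)<0$. Definitions 6 and 7 of [3] thus call $u$ rigid when two groups $Q$ at $u$ satisfy
$$\sigma_X(Q)+|X\cap D_Q|<|I\cap D_Q|\quad\text{for all }X\sim I, \tag{3}$$
where $D_Q$ is the component of $G-u$ containing $Q$.

**Suppose two groups satisfy (3).** Initially, and for as long as $u$ stays empty, $|X\cap D_Q|=|I\cap D_Q|$. So both groups hold tokens by $(*)$. Hence no token ever enters $u$, and $u\in W(I)$.

**Suppose $u\in W(I)=N(U)$.** Fix $X\sim I$. We claim that if a final region $H$ blocks a vertex $z$ and lies below $z$, then the group $Q$ at $z$ that meets $H$ has $\sigma_X(Q)<0$. We use induction from the leaves.

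Let $y\notin H$ be a member of $Q$ or a child of a vertex of $H$. Then $y\in N(U)$, so two regions block $y$. The neighbours of $y$ that are not its children form a clique, so one of these regions lies below $y$. By induction and $(*)$, $\kappa_X(y)=0$ and $y$ is a gate.

Consequently $H$ has the same gates in $T(G,u)$ as in its restriction $T(H+z,z)$. Take $t=t_{X\cap H}$ and $g$ from the proof of Lemma 3 for the latter tree. Then $\kappa_X(x)+t(x)\le g(x)$ for all $x\in H$. If $\kappa_X(x)=0$, this is (1). Otherwise the left side equals $\gamma(x)+\sum_y(\kappa_X(y)+t(y))$, summed over the children of $x$ in $H$, and induction applies. Summing over $Q\cap H$ gives
$$\sigma_X(Q)+|X\cap H|\le c(H+z,z)<|X\cap H|,$$
which proves the claim.

Two regions blocking $u$ meet different groups at $u$. Since $u$ is never occupied, the claim gives (3) for both groups. ∎

## References

1. R. Belmonte, E. J. Kim, M. Lampis, V. Mitsou, Y. Otachi and F. Sikora. Token sliding on split graphs. *Theory of Computing Systems* 65 (2021), 662–686.
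2. E. D. Demaine, M. L. Demaine, E. Fox-Epstein, D. A. Hoang, T. Ito, H. Ono, Y. Otachi, R. Uehara and T. Yamada. Linear-time algorithm for sliding tokens on trees. *Theoretical Computer Science* 600 (2015), 132–142.
3. M. C. Francis and V. Prabhakaran. Token sliding independent set reconfiguration on block graphs. *FSTTCS 2025*, LIPIcs 360, Article 31; arXiv:2410.07060. Numbering and bounds are quoted from the arXiv version.
4. R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343 (2005), 72–96.
5. D. A. Hoang. A polynomial-time algorithm for $k$-path vertex cover reconfiguration on trees under token sliding. arXiv:2610.31261, 2026.
6. Z. Ismaili Alaoui. Independent set reconfiguration via Dilworth decompositions. arXiv:2607.10629, 2026.
7. Zucker and Ben-Abu. Efficient reconfiguration of multi-robot formations on Ptolemaic topologies: linear-time feasibility and exact optimization. As cited in [6].
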